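# Log-Sobolev constants beyond $\log|G|$: transvections, finite simple groups and random transpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the log-Sobolev constant of the all-transvection walk on $G=\mathrm{GL}_n(\mathbb F_2)$ is $\log|G|+O(n^22^{-n})$. We show that the excess over $\log|G|$ is asymptotic to $\frac{\log 2}{2}n^34^{-n}$, compute it up to $O(n^616^{-n})$, and prove uniqueness of the extremizer for large $n$. We also find the asymptotic excess, and prove uniqueness, for every normal Cayley graph of every large non-abelian finite simple group. For random transpositions we show that the constant is $\log n!+\log n-\frac52+o(1)$.

## 1. Introduction

Let $G$ be a finite group and $T=T^{-1}$ a generating set with $1\notin T$. Write
$$N=|G|,\qquad L=\log N,\qquad d=|T|,\qquad Pf(x)=\frac1d\sum_{s\in T}f(sx).$$
Let $\pi$ be the uniform probability measure, $\mathcal E(f)=\pi(f(I-P)f)$, and $\operatorname{Ent}(F)=\pi(F\log F)-\pi(F)\log\pi(F)$. The log-Sobolev constant $C$ is the least constant such that
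$$\operatorname{Ent}(f^2)\le C\,\mathcal E(f)\qquad\text{for all } f:G\to\mathbb R.$$
An *extremizer* is a nonconstant function giving equality. Testing with a point mass shows that $\Delta:=C-L\ge0$.

### Previous results

For Hildebrand's all-transvection walk [Hi] on $\mathrm{GL}_n(\mathbb F_2)$, Wang [W] proved $\Delta=o(1)$, and his proof gives $\Delta=O(n^22^{-n})$. He notes that his key lemma fails over larger fields.

For random transpositions on $S_n$, the order $C\asymp n\log n$ is due to Diaconis and Saloff-Coste [DS] and to Lee and Yau [LY]. Bristiel and Caputo [BC] computed a related entropy constant exactly, and their result gives $L\le C\le L/\log2$.

The paper [DS] also computes $C$ for the complete graph and bounds $C$ in terms of the continuous-time $\ell^2$ mixing time. Together with mixing estimates, that bound can give the leading order $C\sim L$, as it does for transpositions. Our subject is the difference $C-L$.

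### New results

**Theorem 1 (transvections).** Fix a prime power $q$. Let $G=\mathrm{SL}_n(\mathbb F_q)$ and let $T$ be the set of all $d=(q^n-1)(q^{n-1}-1)/(q-1)$ transvections. Let $t\in(0,1/e)$ solve
$$2dt\log(1/t)=L. \tag{1}$$
Then, as $n\to\infty$,
$$C=L+Lt-dt^2+(2q^{n-1}-q-2)Lt^2+O_q(n^6q^{-4n}).$$
In particular,
$$C=\log|G|+\Big(\frac{q(q-1)\log q}{4}+o(1)\Big)\frac{n^3}{q^{2n}}.$$

Call $(G,T)$ *admissible* if $T=T^{-1}$ is a nonempty union of noncentral conjugacy classes and one of the following holds:

- $G$ is a finite quasisimple group of Lie type;
- $G=A_n$ with $n\ge5$;
- $G=S_n$ with $n\ge5$, and $T$ is a single odd class other than the transpositions.

By the classification, this covers all sufficiently large non-abelian finite simple groups. It also covers $\mathrm{SL}_n(\mathbb F_q)$ with both $n$ and $q$ varying.

**Theorem 2 (universal second term).** Uniformly over admissible pairs, as $N\to\infty$,
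$$C=L+(1+o(1))\Big(1+\frac dN\Big)\frac{L^2}{2d\log(d/L)}=\log|G|+o(1).$$
For all large $N$, an extremizer exists and is unique up to translation and scalar multiplication. It can be chosen to be a positive class function with $f(1)^2=(1-o(1))\sum_x f(x)^2$.

For the excluded class of transpositions, the excess diverges.

**Theorem 3 (random transpositions).** If $G=S_n$ and $T$ is the set of transpositions, then
$$C=\log n!+\log n-\frac52+O\Big(\frac1{\log n}\Big).$$

We study extremizers through their Euler–Lagrange equation, a method going back to Rothaus; see [SC], and [SY] for a recent pointwise use. The main new step is inequality (4) below, which compares the maximum of an extremizer with return probabilities of the walk. It forces the extremizer to concentrate near one point, and we then expand around that point. Theorem 1 needs only Sections 2–4.

**Conventions.** We prove uniform statements along an arbitrary sequence with $N\to\infty$, passing to subsequences freely and assuming $N$ large. The letter $c$ denotes positive absolute constants. The inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$ use *counting* measure. Every function of $P$ commutes with right translations and so has constant diagonal.

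## 2. Localization of extremizers

Throughout, $p$ is a positive even integer, which may depend on $N$. Put
$$\mu_p=(N^{-1}\operatorname{tr}P^p)^{1/p}=P^p(1,1)^{1/p}.$$
This is nondecreasing in $p$, and $\mu_2=d^{-1/2}$. Let $\nu(\varepsilon)$ count, with multiplicity, the eigenvalues of $P$ of modulus greater than $\varepsilon$. We use the following hypotheses, understood to hold along all subsequences.

**(H1)** If $p=o(L)$, then $\mu_p=o(p/L)$.

**(H2)** If $p/L\to x\in(0,1)$, then $\limsup\mu_p<x/e$.

**(H3)** There is a fixed $\varepsilon\in(0,1)$ such that every mean-zero $g$ in the span of the eigenfunctions with eigenvalue $>1-\varepsilon$ satisfies
$$\operatorname{Ent}(g^2)+3\pi(g^2)\le(1-\varepsilon)L\,\mathcal E(g).$$

**(H4)** If $\liminf(\log d)/L>0$, then $\nu(\varepsilon)=N^{o(1)}$ for each fixed $\varepsilon\in(0,1)$. If $(\log d)/L\to1$, then all eigenvalues other than $\pm1$ tend to zero uniformly.

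**Proposition 4.** Every sequence of admissible pairs satisfies (H1)–(H4) and $d\ge L^{5/2}$.

This is proved in Sections 4 and 5.

Call an extremizer $f$ *normalized* if $f>0$, $\|f\|=1$, and its maximum $m$ is attained at $1$.

**Lemma 5.** Assume (H2) and (H3). Then extremizers exist, and each is a scalar multiple of a translate of a normalized one. Let $f$ be normalized and put $\eta=Pf(1)/m$. Then
$$CPf=\Delta f-f\log f^2,\qquad\text{so}\qquad \Delta+\log(1/m^2)=C\eta. \tag{2}$$
Moreover $\eta\to0$, $C\sim L$, and $\eta\le e\mu_p$ whenever $p\ge L\eta$.

*Proof.* By (H3), the spectral gap $\gamma$ is at least $\min(\varepsilon,3/L)$. Thus $C\ge L>2/\gamma$. An extremizer exists whenever $C>2/\gamma$, by Rothaus's theorem [SC, Theorem 2.2.3].

Let $F$ be the absolute value of an extremizer, scaled so that $\pi(F^2)=1$. Taking absolute values does not increase $\mathcal E$, so $F$ is also an extremizer. It minimizes the $C^1$ functional $C\mathcal E(F)-\operatorname{Ent}(F^2)$, and hence
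$$C(I-P)F=2F\log F. \tag{3}$$
A zero of $F$ would propagate to its neighbours, so $F>0$. Equality of the two Dirichlet forms then shows that the original extremizer has constant sign. Translating and putting $f=F/\sqrt N$ gives (2). With $M=\max F>1$, we have $\eta=1-(2\log M)/C\in(0,1)$.

*Step 1: $\eta$ stays away from $1$.* Put $a=\pi(F)\le1$, $g=F-a$, and $V=2+2\log\max(F,1)$. By (3) and the mean value theorem,
$$C\mathcal E(g)=\pi\big(g\,(2F\log F-2a\log a)\big)\le\pi(Vg^2).$$
Write $g=g_1+g_2$, where $g_1$ is the spectral component with eigenvalues $>1-\varepsilon$. Since $\pi(e^V)\le2e^2<e^3$, the variational inequality for entropy and (H3) give
$$\pi(Vg_1^2)\le\operatorname{Ent}(g_1^2)+3\pi(g_1^2)\le(1-\varepsilon)C\mathcal E(g_1).$$
Also $\pi(Vg_2^2)\le\varepsilon^{-1}(2+2\log M)\mathcal E(g_2)$. Apply the triangle inequality in $L^2(V\pi)$, then Cauchy–Schwarz. Since $\mathcal E(g)=\mathcal E(g_1)+\mathcal E(g_2)>0$, we obtain
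$$C\le(1-\varepsilon)C+\varepsilon^{-1}(2+2\log M).$$
Thus $1-\eta\ge\varepsilon^2-2/C$.

*Step 2: $\eta\to0$.* Equation (3) gives $PF\ge\eta F$ pointwise. Iterating and using Cauchy–Schwarz,
$$\eta^{p/2}M\le P^{p/2}F(1)\le\big(NP^p(1,1)\big)^{1/2}.$$
Since $M^2=e^{C(1-\eta)}\ge Ne^{-L\eta}$, it follows that
$$\eta\,e^{-L\eta/p}\le\mu_p\qquad\text{for every even }p. \tag{4}$$
This gives $\eta\le e\mu_p$ for $p\ge L\eta$. If $\eta\to x\in(0,1)$ along a subsequence, then (4) with $p\sim xL$ contradicts (H2). By Step 1, therefore, $\eta\to0$. Finally $C(1-\eta)=2\log M\le L$, so $C\sim L$. ∎

## 3. Proofs of Theorems 1 and 2

In this section $(G,T)$ is admissible and we use Proposition 4. Define
$$\mathcal J(g)=C\langle g,Pg\rangle+\sum_xg(x)^2\log g(x)^2 .$$
The log-Sobolev inequality is equivalent to
$$\mathcal J(g)\le\|g\|^2\big(\Delta+\log\|g\|^2\big)\qquad\text{for all }g, \tag{5}$$
and a normalized extremizer $f$ has $\mathcal J(f)=\Delta$. For any function $g$, let $g'$ be $g$ with its value at $1$ replaced by zero.

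Let $p$ be the least even integer with $p\ge L\eta$. Then $p=o(L)$, so Lemma 5 and (H1) give $L\eta=o(p)=o(L\eta+2)$. Hence $L\eta\to0$. By (2), $\Delta\to0$ and $m\to1$. Furthermore
$$\|f'\|^2=1-m^2\le\log(1/m^2)\le C\eta\le\frac{C\|f'\|}{m\sqrt d}.$$
Consequently
$$\|f'\|\le z_0:=\frac{2L}{\sqrt d}\le2d^{-1/10},\qquad \Delta\le C\eta=O(L^2/d). \tag{6}$$

### 3.1 Uniqueness

Let $f,\tilde f$ be normalized extremizers. Put $v=f-\tilde f$ and $h=\max(f',\tilde f')$. By (2) and the mean value theorem,
$$C\langle v',Pv\rangle\ge(\Delta-2)\|v'\|^2-\sum_{x\ne1}v(x)^2\log h(x)^2.$$
By (5) and nonnegativity of relative entropy,
$$C\langle v',Pv'\rangle\le\Delta\|v'\|^2-\sum_{x\ne1}v(x)^2\log\frac{h(x)^2}{\|h\|^2}.$$
Subtracting gives
$$\big(\log(1/\|h\|^2)-2\big)\|v'\|^2\le Cv(1)\langle v',P\delta_1\rangle\le\frac C{\sqrt d}\,|v(1)|\,\|v'\|.$$
The identity $\langle v,f+\tilde f\rangle=0$ and (6) imply $|v(1)|\le\|v'\|$. Since $\|h\|\to0$ and $C/\sqrt d\to0$, we get $v'=0$, and then $v=0$.

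Conjugation preserves normalized extremizers, so the unique one is a class function.

### 3.2 Expansion when $d=o(N)$

Identify $\mathbf 1_T$ with the corresponding multiplication operator when convenient, and put
$$\rho=\|P\mathbf 1_T\|_{\rm op},\qquad \rho_T=\|\mathbf 1_TP\mathbf 1_T\|_{\rm op},\qquad \bar\rho=\frac1d\sum_{x,y\in T}P(x,y).$$
Then $\bar\rho\le\rho_T\le\rho$. We claim that
$$L\rho=o(\log d). \tag{7}$$

Assume $(\log d)/L\to x$. For a unit vector $u$ supported on $T$, Jensen's inequality gives
$$\|Pu\|^p\le\langle u,P^pu\rangle\le\operatorname{tr}(\mathbf 1_TP^p\mathbf 1_T)=d\mu_p^p.$$
If $x=0$, take the least even $p\ge\log d$. Then $\rho\le e\mu_p$, and (H1) gives (7).

If $x>0$, apply the same trace bound to the spectral projection for eigenvalues of modulus $>\varepsilon$. It gives $\rho^2\le\varepsilon^2+\nu(\varepsilon)d/N$. By (H4), the last term is $N^{x-1+o(1)}$ if $x<1$, and at most $2d/N$ if $x=1$. So $\rho\to0$, which again gives (7).

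Define $t$ by (1) and put $\ell=\log(1/t)$. Then $\ell\sim\log(d/L)\asymp\log d$, $t\le z_0$, and $dt=L/(2\ell)\ge c$. Put
$$\omega=L^2\rho^2/\ell+L^2/d .$$
By (7), $\omega=o(\ell)$.

**Lemma 6.** $\quad L\bar\rho\,dt^2-O(\omega dt^2)\ \le\ \Delta-(Lt-dt^2)\ \le\ L\rho_T\,dt^2+O(\omega dt^2).$

*Proof.* For the lower bound take $g=m_0\delta_1+t\mathbf 1_T$ with $m_0=\sqrt{1-dt^2}$. Since $m_0\ge1-dt^2$ and $m_0^2\log m_0^2\ge-dt^2$,
$$\Delta\ge\mathcal J(g)\ge2Lt(1-dt^2)+L\bar\rho\,dt^2-2\ell dt^2-dt^2.$$
Now use $2\ell dt^2=Lt=O(\omega)$.

For the upper bound write $f=m\delta_1+u+v$, with $u$ supported on $T$ and $v$ supported off $T\cup\{1\}$. Then
$$\Delta=m^2\log m^2+\frac{2Cm}d\sum_{x\in T}u(x)+\mathcal J(u)+2C\langle Pu,v\rangle+\mathcal J(v).$$
By (6), $m^2\log m^2\le-m^2(1-m^2)\le-(1-z_0^2)\|u\|^2$. By (5) and (6), $\mathcal J(v)\le-c\ell\|v\|^2$, and so
$$2C\langle Pu,v\rangle+\mathcal J(v)\le2C\rho\|u\|\|v\|-c\ell\|v\|^2\le O(L^2\rho^2/\ell)\,\|u\|^2.$$
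Also $C\langle u,Pu\rangle\le(L\rho_T+\Delta)\|u\|^2$, and $\Delta=O(\omega)$. Hence, for some $\xi=L\rho_T+O(\omega)=o(\ell)$,
$$\Delta\le\frac1d\sum_{x\in T}\varphi(u(x)),\qquad \varphi(z)=2Cz-dz^2\big(2\log(1/z)+1-\xi\big).$$
All values $u(x)$, $x\in T$, lie in $(0,z_0]$. On that interval $\varphi''(z)=-d(4\log(1/z)-4-2\xi)\le-cd\ell$. Therefore $\Delta\le\varphi(t)+O(\varphi'(t)^2/(d\ell))$. By (1),
$$\varphi(t)=Lt-dt^2+\xi dt^2+2\Delta t,\qquad \varphi'(t)=2\Delta+2\xi dt.$$
Since $\Delta=O(\omega\,dt)$ and $(L\rho+\omega)^2/\ell=O(\omega)$, the upper bound follows. ∎

As $Lt=2\ell dt^2$, Lemma 6 and (7) give
$$\Delta\sim Lt\sim\frac{L^2}{2d\log(d/L)}.$$
This is the formula of Theorem 2 when $d=o(N)$.

### 3.3 Expansion when $d\asymp N$

A conjugacy class of $S_n$ has density at most $1/(n-1)$, so in this case $G$ is perfect. Its Cayley graph is therefore not bipartite. By (H4), $P=\Pi+o(1)$ in operator norm, where $\Pi$ is the projection onto constants. Put $\psi=P\delta_1=\mathbf 1_T/d$.

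For $x\ne1$, (2) and (6) give
$$f(x)\le CPf(x)\le C(1/d+z_0/\sqrt d)=O(L^2/N).$$
Thus $\log f(x)^2\le-(2-o(1))L$, and
$$\begin{aligned}
\Delta&\le C\Big(2\langle\psi,f'\rangle-\big\langle f',\big((2-o(1))I-\Pi\big)f'\big\rangle\Big)\\
&\le(1+o(1))L\langle\psi,(2I-\Pi)^{-1}\psi\rangle=(1+o(1))\frac L2\Big(\frac1d+\frac1N\Big),
\end{aligned}$$
because $(2I-\Pi)^{-1}=\frac12(I+\Pi)$.

Conversely, let $g$ be the positive unit vector equal to $\frac12(\psi+1/N)$ away from $1$. Then $\log g(x)^2=-2L+O(1)$ for $x\ne1$, and $g(1)^2=1-O(1/N)$. Hence
$$\Delta\ge\mathcal J(g)=L\big(2\langle\psi,g'\rangle-\langle g',(2I-\Pi)g'\rangle\big)+o(L/N)=(1+o(1))\frac L2\Big(\frac1d+\frac1N\Big).$$
Since $\log(d/L)\sim L$ here, Theorem 2 follows. ∎

### 3.4 Transvections

For transvections $s_i=I+u_i\otimes\phi_i$ we have
$$s_2s_1-I=u_1\otimes\phi_1+u_2\otimes\big(\phi_2+\phi_2(u_1)\phi_1\big).$$
This has rank two unless $u_1,u_2$ are proportional or $\phi_1,\phi_2$ are proportional. For fixed $s_1$, each of these two conditions defines, together with $I$, a subgroup of order $q^{n-1}$. The two subgroups meet in $q$ elements. Excluding $I$ and $s_1^{-1}$, we see that every transvection has exactly
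$$\kappa=2q^{n-1}-q-2$$
neighbours in $T$. Thus $\bar\rho=\rho_T=\kappa/d$.

If $w=s_2s_1$ and $w-I$ has rank two, then $u_1\in\operatorname{im}(w-I)$ and $\phi_1$ annihilates $\ker(w-I)$. Such a $w$ therefore has at most $q^4$ neighbours in $T$. Every neighbour of a transvection is the identity, a transvection, or an element of this kind. Bounding the row sums of $\mathbf 1_TP^2\mathbf 1_T$ gives
$$\rho^2\le(d+\kappa^2+q^4d)/d^2=O_q(1/d).$$
Since $L\asymp_q n^2$ and $\ell\asymp_q n$, we have $\omega=O_q(n^4/d)$ and $dt^2=O_q(n^2/d)$. Lemma 6 now gives the expansion in Theorem 1. The second formula follows from $L\sim n^2\log q$, $d\sim q^{2n-1}/(q-1)$ and $\ell\sim2n\log q$. ∎

## 4. Proposition 4 for groups of Lie type

On the isotypic component of an irreducible character $\chi$, which has dimension $\chi(1)^2$, the operator $P$ has eigenvalue $\beta_\chi=d^{-1}\sum_{s\in T}\chi(s)/\chi(1)$. We use three results on large quasisimple groups of Lie type.

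- Larsen–Tiep [LT, Theorem A]: $|\chi(s)|/\chi(1)\le\chi(1)^{-c\log|s^G|/L}$, where $s^G$ is the class of $s$.
- Landazuri–Seitz [LaS]: in rank $r$ over $\mathbb F_q$, nontrivial irreducible characters have degree at least $q^{cr}$. Since $L=O(r^2\log q)$, this is at least $e^{c\sqrt L}$.
- Liebeck–Shalev [LS2, Theorems 1.1 and 1.2]: $\sum_\chi\chi(1)^{-2}\to1$. We use only that the sum is at most $2$.

The permutation representation on a noncentral class has a nontrivial constituent. So every class in $T$ has size at least $e^{c\sqrt L}$, and in particular $d\ge L^{5/2}$. It follows that, for nontrivial $\chi$,
$$|\beta_\chi|\le\chi(1)^{-c/\sqrt L}.$$
These eigenvalues are bounded away from $1$, so (H3) holds vacuously.

The same bound gives an even $p_0=O(\sqrt L)$ such that
$$N\mu_p^p=\sum_\chi\chi(1)^2\beta_\chi^p\le\sum_\chi\chi(1)^{-2}\le2\qquad(p\ge p_0).$$
Thus $\mu_p\le2e^{-L/p}$ for $p\ge p_0$, and $\mu_p\le\mu_{p_0}=o(1/L)$ for $p\le p_0$. This proves (H1). If $p/L\to x\in(0,1)$, then $\limsup\mu_p\le e^{-1/x}<x/e$, which is (H2).

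Also $\nu(\varepsilon)\le2\varepsilon^{-p_0}=N^{o(1)}$. Finally, by Cauchy–Schwarz, the number of conjugacy classes is $\sum_\chi\chi(1)\cdot\chi(1)^{-1}\le\sqrt{2N}$. So if $d=N^{1-o(1)}$, all but $o(d)$ elements of $T$ lie in classes of size at least $N^{1/4}$. In that case $|\beta_\chi|\le o(1)+\chi(1)^{-c}=o(1)$ for nontrivial $\chi$. This proves (H4). ∎

## 5. Alternating and symmetric groups

### 5.1 Character estimates

For $\lambda\vdash n$, let $D_\lambda$ be the dimension and $\hat\chi_\lambda=\chi_\lambda/D_\lambda$. Let $a_i=\lambda_i-i+\frac12$ and $b_i=\lambda'_i-i+\frac12$ be the modified Frobenius coordinates, where $i$ runs along the diagonal of $\lambda$. Their total sum is $n$. Define $r$, $w$ and $y\in[0,1]$ by
$$r=\max(\lambda_1,\lambda_1'),\qquad w=n^{-2}\sum_i(a_i^2+b_i^2),\qquad D_\lambda^2=(n!)^{1-y}.$$
Then $r\ge\sqrt n$ and $\frac14(r/n)^2\le w\le r/n$. Writing $\mathrm{ct}$ for the content of a box, put
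$$\theta_k(\lambda)=\sum_i\big(a_i^k-(-b_i)^k\big)=\sum_{\square\in\lambda}\Big((\mathrm{ct}(\square)+\tfrac12)^k-(\mathrm{ct}(\square)-\tfrac12)^k\Big).$$
For $\sigma\in S_n$, let $s$ be the number of points it moves and $|\sigma|$ its length as a product of transpositions. We use four known facts.

**(F1)** (Müller and Schlage-Puchta [MS]; see also [OTT].) For large $n$, with $\phi=\max(1,n-s)$,
$$|\hat\chi_\lambda(\sigma)|\le D_\lambda^{-c\log(n/\phi)/\log n}.$$
In particular $|\hat\chi_\lambda(\sigma)|\le e^{-cs(1-y)}$.

**(F2)** (Féray and Śniady [FS].) For an absolute constant $A$, we have $|\hat\chi_\lambda(\sigma)|\le(A\max(r,|\sigma|)/n)^{|\sigma|}$.

**(F3)** (Kerov and Olshanski; see [IO, §§1 and 4].) If the nontrivial cycles of $\sigma$ have lengths $k_1,\dots,k_h$, then
$$n(n-1)\cdots(n-s+1)\,\hat\chi_\lambda(\sigma)=\theta_{k_1}\cdots\theta_{k_h}+R.$$
Here $R$ is a polynomial in the $\theta_k$, depending only on $k_1,\dots,k_h$, of degree less than $s$ when $\deg\theta_k=k$.

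**(F4)** (Liebeck and Shalev [LS1, §2].) For fixed $u>0$, we have $\sum_\lambda D_\lambda^{-u}=O(1)$. If $\lambda=\lambda'$, then $D_\lambda\ge e^{cn}$.

For bounded $s\ge2$, (F3) has two consequences:
$$|\hat\chi_\lambda(\sigma)|\le w+O_s(1/n),\qquad 1-\hat\chi_\lambda(\sigma)=\frac{sj}n+O_s\Big(\frac{j^2}{n^2}\Big)\quad\text{with }j=n-\lambda_1. \tag{8}$$
The first holds because $|\theta_k|\le wn^k$ for $k\ge2$. For the second, pass from the one-row diagram to $\lambda$. This removes $j$ boxes of content $n-O(j)$ and adds $j$ boxes of content $O(j)$. Thus $\theta_1$ is unchanged, and $\theta_k$ changes by $-kjn^{k-1}+O_k(j^2n^{k-2})$ for $k\ge2$. The product in (F3) changes by $-sjn^{s-1}+O_s(j^2n^{s-2})$, and $R$ changes by $O_s(jn^{s-2})$.

Give $\lambda$ the Plancherel law $\mathbb P(\lambda)=D_\lambda^2/n!=(n!)^{-y}$, and let $\|\cdot\|_p$ be the corresponding $L^p$ norm. There are at most $e^{3\sqrt n}$ partitions of $n$, so $\mathbb P(y\ge u)\le e^{3\sqrt n}(n!)^{-u}$. The Robinson–Schensted correspondence gives $\mathbb P(r\ge k)\le2\binom nk/k!\le2(e^2n/k^2)^k$. Hence
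$$\|y\|_p=O\Big(\frac{\sqrt n+p}{n\log n}\Big),\qquad\|r\|_p=O(\sqrt n+p). \tag{9}$$

Put $\alpha=(\log n)^{-5}$. We claim that, uniformly in $\lambda$,
$$w\le(1+o(1))y^2+\alpha. \tag{10}$$
Mark the rows with $a_i\ge\alpha n$ and the columns with $b_i\ge\alpha n$. There are at most $1/\alpha$ marked lines. If their union contains $u$ boxes, then $w\le(u/n)^2+\alpha$. We may assume $u>0$, so $u\ge\alpha n$.

The unmarked boxes form a translated Young diagram. To specify a standard tableau of shape $\lambda$, choose the entries of the marked boxes, assign each to a marked line, and choose a tableau for the remainder. Hence $D_\lambda\le\binom nu\alpha^{-u}\sqrt{(n-u)!}$, and
$$(n!)^{-y}\le\binom nu\frac{\alpha^{-2u}}{u!}\le\Big(\frac{e^2}{\alpha^4n}\Big)^u.$$
So $y\ge(1-o(1))u/n$, proving (10).

**Lemma 7.** The following hold uniformly in $\lambda$ and $\sigma\ne1$.

(a) $|\hat\chi_\lambda(\sigma)|\le y^2+o(1)$.

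(b) $|\hat\chi_\lambda(\sigma)|=O(y^2+\alpha)$.

(c) Let $p\le n$. If $\sigma$ is not a transposition, then $\|\hat\chi_\lambda(\sigma)\|_p=O((p/n)^{3/2})$. For a transposition the bound is $O(\sqrt p/n+(p/n)^{3/2})$.

(d) There is an absolute $\varepsilon_0>0$ such that, if $\sigma$ is not a transposition, then $1-|\hat\chi_\lambda(\sigma)|\ge\min(\varepsilon_0,\frac43(1-y))$.

*Proof.* (a) Given $\varepsilon>0$, there is $s_0$ such that $e^{-cs(1-y)}\le y^2+\varepsilon$ on $[0,1]$ for $s\ge s_0$. Use (F1) for such $s$, and use (8) and (10) for $s<s_0$.

(b) and (c). We distinguish cases by $|\sigma|$, noting that $\sqrt n+p\le2\sqrt{np}$ for $p\le n$.

If $|\sigma|>\sqrt n$, then (F1) gives $|\hat\chi_\lambda(\sigma)|\le8y^3+e^{-c\sqrt n}$. Both claims follow, using (9).

If $2\le|\sigma|\le\sqrt n$, then (F2) gives $|\hat\chi_\lambda(\sigma)|\le\min(1,Ar/n)^{|\sigma|}$. This gives (b) by (10). It gives (c) by (9) when $|\sigma|\ge3$.

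If $|\sigma|=2$, then $s\in\{3,4\}$. The quantity $\|\hat\chi_\lambda(\sigma)\|_p^p$ is the probability that a product of $p$ independent uniform conjugates of $\sigma$ equals $1$. Generate each conjugate from a uniform ordered $s$-tuple of distinct points. If the product is $1$, every point that occurs does so at least twice. So at least $ps/2$ of the $ps$ entries repeat an earlier entry. This has probability at most $2^{ps}(ps/(n-s))^{ps/2}$, proving (c).

If $\sigma$ is a transposition, Frobenius's formula reads
$$\hat\chi_\lambda(\sigma)=\frac{\theta_2}{n(n-1)}=\binom n2^{-1}\sum_\square\mathrm{ct}(\square),$$
and (b) follows from (10). For (c) we use a martingale, as in Fulman [Fu]. Choose a uniform standard tableau of the random shape $\lambda$, and let $X_k$ be the content of the box containing $k$. The $X_k$ are distributed as the joint eigenvalues of the Jucys–Murphy elements $J_k=\sum_{i<k}(i\,k)$ in the regular representation. Since $\operatorname{tr}(J_kz)=0$ for $z\in\mathbb CS_{k-1}$, they are martingale differences. Rio's inequality [Ri] states that $\|\sum X_k\|_p^2\le(p-1)\sum\|X_k\|_p^2$. Together with $|X_k|\le r$ and (9), it gives (c).

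(d) If $s$ exceeds a suitable absolute constant, (F1) gives $1-|\hat\chi_\lambda(\sigma)|\ge\min(\frac12,2(1-y))$. For the remaining $s\ge3$, fix a small $\varepsilon_1>0$. If $r\le(1-\varepsilon_1)n$, then (8) gives $|\hat\chi_\lambda(\sigma)|\le1-\varepsilon_1/2$. Otherwise, transposing $\lambda$ if necessary, we have $j=n-\lambda_1<\varepsilon_1n$, and (8) gives $1-|\hat\chi_\lambda(\sigma)|\ge2.9j/n$. On the other hand, $D_\lambda\le n^j$ gives $1-y\le(2+o(1))j/n$. ∎

### 5.2 Proposition 4 for $A_n$ and $S_n$

Put $\beta_\lambda=d^{-1}\sum_{\sigma\in T}\hat\chi_\lambda(\sigma)$. For $G=S_n$, the eigenvalue distribution of $P$ is the Plancherel distribution of $\beta_\lambda$.

For $G=A_n$ the same holds, except that the characters with $\lambda=\lambda'$ split into two halves. The values of each half differ from $\chi_\lambda/2$ by at most half the square root of the product of the diagonal hook lengths [JK, §2.5], hence by at most $n^{\sqrt n}$. By (F4), the corresponding eigenvalues are $\beta_\lambda+O(e^{-cn})$. In both cases
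$$\mu_p\le\max_{\sigma\in T}\|\hat\chi_\lambda(\sigma)\|_p+O(e^{-cn}).$$

An admissible $T$ contains no transposition. Lemma 7(c) with $p=2$ therefore gives $d\ge cn^3\ge L^{5/2}$.

**(H1).** For $p\le n/\log^3n$, Lemma 7(c) gives $\mu_p=O((p/n)^{3/2})=o(p/L)$. For $n/\log^3n\le p=o(L)$, Lemma 7(b) and (9) give $\mu_p=O((p/L)^2+\alpha)=o(p/L)$.

**(H2).** If $p/L\to x\in(0,1)$, Lemma 7(a) and the bound on the number of partitions give
$$\limsup\mu_p\le\limsup\|y^2\|_p\le\max_{0\le y\le1}y^2e^{-y/x}<x/e.$$
The last inequality holds because $ye^{-y/x}\le x/e$, with equality only at $y=x<1$.

**(H3).** Let $\Phi$ act as $2.1\log\chi(1)$ on the isotypic component of each irreducible character $\chi$ of $G$. We use the entropic uncertainty argument of Frank and Lieb [FL]. Suppose $\pi(g^2)=1$ and $g$ has no zeros, and let $W$ be multiplication by $\log g^2$. The operator $e^{-\Phi}$ has constant diagonal, so the Golden–Thompson inequality and (F4) give
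$$\exp\pi\big(g(W-\Phi)g\big)\le\operatorname{tr}e^{W-\Phi}\le\operatorname{tr}(e^We^{-\Phi})=\sum_\chi\chi(1)^{-0.1}=O(1).$$
By continuity and homogeneity, $\operatorname{Ent}(g^2)\le\pi(g\Phi g)+O(\pi(g^2))$ for every $g$.

Take $\varepsilon=\min(\varepsilon_0/2,0.1)$. A nontrivial $\chi$ with eigenvalue $\beta_\chi>1-\varepsilon$ has $\chi(1)\ge n-1$, since the sign character of $S_n$ has eigenvalue $-1$. By Lemma 7(d), it also satisfies $2\log\chi(1)\le0.8L(1-\beta_\chi)$. So for $g$ as in (H3), with isotypic components $g_\chi$,
$$\operatorname{Ent}(g^2)+3\pi(g^2)\le2.2\sum_\chi\pi(|g_\chi|^2)\log\chi(1)\le0.88L\,\mathcal E(g).$$

**(H4).** At most $n^k$ permutations move at most $k$ points. So if $(\log d)/L\to x>0$, all but $o(d)$ elements of $T$ move at least $(x-o(1))n$ points. By (F1), $|\beta_\lambda|\le o(1)+e^{-cxn(1-y)}$. An eigenvalue of modulus $>\varepsilon$ therefore has $D_\lambda=n^{O_{x,\varepsilon}(1)}$. Thus $\nu(\varepsilon)\le e^{3\sqrt n}n^{O_{x,\varepsilon}(1)}=N^{o(1)}$.

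If $x=1$, all but $o(d)$ elements of $T$ have $o(n)$ fixed points. Then (F1) gives $\beta_\lambda=o(1)$ uniformly whenever $D_\lambda\ge n-1$, that is, for every nonlinear character.

This completes the proof of Proposition 4, and hence of Theorems 1 and 2. ∎

## 6. Random transpositions

Now $G=S_n$, $T$ is the set of transpositions, and $d=\binom n2$. The arguments of Section 5.2 still prove (H2). In place of (H1) they give
$$\mu_p\le O(\sqrt p/n)+o(p/L)\qquad\text{for }p=o(L). \tag{11}$$
Hypothesis (H3) needs a different proof.

### 6.1 An improved inequality at low frequencies

We refine the martingale method of [LY], which is also the method of [W]. Let $\mathcal E_3$ be the Dirichlet form of the random $3$-cycle walk.

**Lemma 8.** For all $g:S_n\to\mathbb R$,
$$\operatorname{Ent}(g^2)\le n\log n\,\big(2\mathcal E(g)-(1-o(1))\mathcal E_3(g)\big)+4n\,\mathcal E(g).$$

*Proof.* Let $E_k$ be the average over left multiplication by $S_k$. Let $J_kg(x)=\sum_{i<k}g((i\,k)x)$ and $R_k=(I+J_k)/k$, so that $E_k=E_{k-1}R_k$. Put $\Psi_k=(E_kg^2)^{1/2}$. Then $\Psi_{k-1}\le\sqrt k\,\Psi_k$, and telescoping gives
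$$\operatorname{Ent}(g^2)=\sum_{k=2}^n\pi\big(\Psi_k^2\,\varphi(\Psi_{k-1}/\Psi_k)\big),\qquad \varphi(z)=z^2\log z^2-z^2+1,$$
where points with $\Psi_k=0$ contribute zero. Since $\varphi(1)=\varphi'(1)=0$ and $\varphi''(z)=4+4\log z$,
$$\varphi(z)\le2(z-1)^2+(z-1)_+^2\log n\qquad(0\le z\le\sqrt n).$$

Jensen's inequality gives $E_{k-1}[(R_kg)^2]\le\Psi_k^2$. The conditional triangle and Cauchy–Schwarz inequalities then give
$$(\Psi_{k-1}-\Psi_k)_+^2\le E_{k-1}[(g-R_kg)^2],\qquad E_{k-1}[gR_kg]\le\Psi_{k-1}\Psi_k.$$
The second of these implies $\pi((\Psi_{k-1}-\Psi_k)^2)\le2\pi(g(I-R_k)g)$. Therefore
$$\operatorname{Ent}(g^2)\le\sum_{k=2}^n\Big[\log n\cdot\pi\big(g(I-R_k)^2g\big)+4\pi\big(g(I-R_k)g\big)\Big].$$

Average this inequality over all left translates of $g$. The entropy is unchanged, and each permutation on the right is replaced by the average over its class. Now $J_k^2$ is $(k-1)I$ plus a sum of $(k-1)(k-2)$ three-cycles. So the two quadratic forms become
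$$\frac{2(k-1)^2}{k^2}\mathcal E(g)-\frac{(k-1)(k-2)}{k^2}\mathcal E_3(g)\qquad\text{and}\qquad\frac{k-1}k\mathcal E(g),$$
respectively. Summing over $k$ proves the lemma. ∎

Frobenius's formula gives $\beta_\lambda\le\lambda_1/n$. Thus a function $g$ as in (H3) involves only diagrams with $1\le n-\lambda_1\le\varepsilon n$, and it satisfies $\pi(g^2)\le n\mathcal E(g)$. For small fixed $\varepsilon$, (8) gives $\mathcal E_3(g)\ge1.4\,\mathcal E(g)$. By Lemma 8,
$$\operatorname{Ent}(g^2)+3\pi(g^2)\le(0.6+o(1))L\,\mathcal E(g),$$
so (H3) holds.

Lemma 5 now applies. For the least even $p\ge L\eta$, it combines with (11) to give $p\le2+O(\sqrt p\log n)+o(p)$. Hence $p=O(\log^2n)$. By (2), a normalized extremizer $f$ satisfies
$$\Delta+\log(1/m^2)=O(\log^2n). \tag{12}$$

### 6.2 The upper bound

**Confinement.** We use an exponential weight in the manner of Agmon. Put $\vartheta=1/\log n$ and
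$$g(x)=Z^{-1/2}e^{-\vartheta|x|}f(x),$$
where $Z\ge m^2$ is chosen so that $\|g\|=1$. Let $X$ have law $g^2$, and let $H$ denote Shannon entropy.

Adjacent permutations $x,y$ have lengths differing by exactly one, so
$$2\cosh\vartheta\; e^{-\vartheta|x|-\vartheta|y|}=e^{-2\vartheta|x|}+e^{-2\vartheta|y|}.$$
Using (2) and nonnegativity of relative entropy, we get
$$C\cosh\vartheta\,\langle g,Pg\rangle=\sum_xg(x)^2\big(\Delta-\log f(x)^2\big)\ge\Delta+H(X).$$
Thus
$$\Delta\le2B\sum_{\text{edges }\{x,y\}}g(x)g(y)-H(X), \tag{13}$$
where, by (12) and Stirling's formula,
$$B=\frac{C\cosh\vartheta}d=\frac2n\Big(\log n-1+O\Big(\frac1{\log n}\Big)\Big).$$
Also by (12), $\mathbb P(|X|\ge\log^4n)\le e^{-2\log^3n}/m^2\le e^{-\log^3n}$. Since $|X|<n$, it follows that $\mathbb E|X|^2=O(\log^8n)$.

Write each edge as $y=\tau x$ with $|y|=|x|+1$. Call it *good* if the transposition $\tau$ is disjoint from the support of $x$, and *bad* otherwise.

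**Bad edges.** A permutation $x$ moves at most $2|x|$ points. So $x$ is the lower endpoint of at most $2n|x|$ bad edges, and $y$ is the upper endpoint of at most $2|y|^2$ edges. By Cauchy–Schwarz, the bad edges contribute to (13) at most
$$2B\,(2n\,\mathbb E|X|)^{1/2}(2\,\mathbb E|X|^2)^{1/2}=O(n^{-1/2}\log^7n).$$

**Good edges.** Let $Y_\tau$ indicate that $\tau$ is a cycle of $X$, and let $X^*$ be the product of the cycles of $X$ of length at least three. As in Han's inequality, the chain rule and monotonicity under conditioning give
$$H(X)\ge\sum_\tau H\big(Y_\tau\mid X^*,(Y_{\tau'})_{\tau'\ne\tau}\big).$$
For fixed $\tau$, the atoms of the conditioning are singletons and the good edges labelled $\tau$.

Consider such an edge, with mass $M=g(x)^2+g(y)^2$ and smaller conditional probability $z^2$. Its contribution to the first term of (13) is $2BMz\sqrt{1-z^2}$. Its contribution to the conditional entropy is $Mh(z^2)$, where $h$ is the binary entropy function. For each $\tau$ these masses sum to at most one. Since $h(z^2)\ge z^2(2\log(1/z)+1-z^2)$ and $d\le n^2/2$, we conclude that
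$$\Delta\le\max_{0\le z\le1/\sqrt2}\frac{n^2}2\Big[2Bz-z^2\big(2\log(1/z)+1-z^2\big)\Big]+O(n^{-1/2}\log^7n).$$

The bracket can be positive only if $z\log(1/z)\le B$. This forces first $z=O(\log n/n)$, and then $z=u/n$ with $0\le u\le3$. In that range the maximand equals
$$(2u-u^2)\log n-2u+u^2\log u-\frac{u^2}2+O\Big(\frac1{\log n}\Big),$$
which is
$$\log n-\frac52-(u-1)^2\log n+O\Big(|u-1|+\frac1{\log n}\Big).$$
Hence $\Delta\le\log n-\frac52+O(1/\log n)$.

### 6.3 The lower bound

Let $g(x)=Z^{-1/2}n^{-|x|}$ if $x^2=1$, and $g(x)=0$ otherwise, with $Z$ chosen so that $\|g\|=1$. Let $I_k$ be the number of products of $k$ disjoint transpositions. Uniformly in $k\ge0$,
$$I_kn^{-2k}=\frac{n(n-1)\cdots(n-2k+1)}{2^kk!\,n^{2k}}=\frac{1-O(k^2/n)}{2^kk!}.$$
Thus $Z=e^{1/2}+O(1/n)$, and $\bar k:=\sum_x|x|g(x)^2=\frac12+O(1/n)$.

An involution of length $k$ has exactly $k$ neighbours of length $k-1$, and all of them lie in the support of $g$. So
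$$\langle g,Pg\rangle=\frac{2n\bar k}d,\qquad-\sum_xg(x)^2\log g(x)^2=\log Z+2\bar k\log n.$$
By (5) and Stirling's formula,
$$\Delta\ge\mathcal J(g)\ge\frac{2n\bar kL}d-\log Z-2\bar k\log n=\log n-\frac52+O\Big(\frac{\log n}n\Big).$$
This proves Theorem 3. ∎
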